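\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ind}{ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{\Large\textbf{Prescribed Scalar Curvature on $S^4_+$\\
without a Sign Condition on the Boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent
{\bf Abstract.} We prove existence results for the scalar curvature problem with
minimal boundary on the four dimensional half sphere. They cover a dense class of
functions $K$, with no sign condition on $\partial_\nu K$. Several bubbles can
then gather at one boundary point, and we find the threshold above which this
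happens. We show that if there is no solution, the critical points at infinity,
clusters included, cancel in pairs with controlled energies. An Euler--Hopf
criterion in product form, an energy gap criterion and a pinching criterion
follow.\par}

\section{Introduction}

Let $S^4_+=\{x\in\R^5: |x|=1,\ x_5>0\}$ carry the round metric $g$, let $\nu$ be
the outer normal, and let $K\in C^3(\overline{S^4_+})$ be positive. The metric
$u^2g$ has scalar curvature $6K$ and minimal boundary exactly when
\[
(1)\qquad -\Delta_g u+2u=Ku^3,\quad u>0\ \text{ in } S^4_+,\qquad
\partial_\nu u=0\ \text{ on }\partial S^4_+ .
\]
The exponent is critical, and compactness can be lost in the interior or on the
boundary. We write $K_1=K|_{\partial S^4_+}$, and we call $(1_\tau)$ the problem
with $u^{3-\tau}$ in place of $u^3$.

The three dimensional problem was treated by Li \cite{Li1} and by Djadli,
Malchiodi and Ould Ahmedou \cite{DMO}. In dimension four, Ben Ayed, El Mehdi and
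Ould Ahmedou \cite{BEO} proved an Euler--Hopf criterion modelled on the one for
closed manifolds \cite{BCCH,Li2}, and Chtioui and El Mehdi \cite{CE} added several
other criteria. Both papers assume that $\partial_\nu K<0$ at every critical point
of $K_1$, which forbids concentration on the boundary. Ben Ayed, Ghoudi and Ould
Bouh \cite{BGO} allow such concentration, under an additional condition on $K_1$
which makes all blow up points simple (see also the account in \cite{AB1}). In
dimensions at least five, Ahmedou and Ben Ayed discovered clusters of boundary
bubbles, governed by a Kirchhoff--Routh function of the positions \cite{AB2,AB3}.
They also proved pinching theorems \cite{AB1} in the spirit of Malchiodi and Mayer
\cite{MM2}, under hypotheses which keep clusters out of the argument. For clusters
in other four dimensional problems, see \cite{TV}.

Our aim is to remove the sign condition in dimension four and to count the
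clusters that then appear. This dimension is special: the normal derivative of
$K$, the Hessian of $K_1$ and the interaction inside a cluster all act at the same
order.

We need some notation. Throughout the paper we assume the following.

\medskip\noindent
${\bf (H)}$\quad The critical points of $K$ in $S^4_+$ are nondegenerate, and
$\partial_\nu K\ne0$ at the critical points of $K_1$. The elements of
$\cZ=\{z: \n K_1(z)=0,\ \partial_\nu K(z)>0\}$ are nondegenerate critical points of
$K_1$.
\medskip

Let $\bar y$ be the mirror image of $y$ in the equator. Put
$H(x,y)=-(1-\cos d(x,\bar y))^{-1}$ and $G(x,y)=(1-\cos d(x,y))^{-1}-H(x,y)$. To a
set $Y$ of critical points of $K$ we attach, as in \cite{BEO,CE}, the matrix $M(Y)$
with entries
\[
M_{yy}=\frac{-\Delta_g K(y)}{3K(y)^2}+\frac{4H(y,y)}{K(y)},\qquad
M_{yy'}=\frac{-4G(y,y')}{(K(y)K(y'))^{1/2}}\quad(y\neq y'),
\]
and its least eigenvalue $\rho(Y)$. We call $Y$ \emph{admissible} if $Y=\emptyset$
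or $\rho(Y)>0$. We set $\mathcal F^+=\{y:\rho(\{y\})>0\}$ and write $i(y)$ for the
Morse index of $K$ at $y$.

For $z\in\cZ$, identify $T_z\partial S^4_+$ with $\R^3$ and put
\[
A_z=\frac{D^2K_1(z)}{K(z)},\qquad \beta_z=\frac{\partial_\nu K(z)}{4\sqrt3\,K(z)} .
\]
Let $\ell_1\le\dots\le\ell_{k(z)}$ be the positive eigenvalues of $A_z$. Define
$\gamma(z)=4\beta_z^2/\ell_1$, with $\gamma(z)=0$ if $k(z)=0$. Let
$\chi(z)\in\{0,1\}$ be the parity of $\#\{l:\ell_l<4\beta_z^2\}$. Let $\Omega_N$ be
the manifold of unordered $N$-tuples of pairs $(m_i,\xi_i)\in(0,\infty)\times\R^3$
with distinct $\xi_i$. For $t\ge0$ we define on $\Omega_N$
\[
F^t_{z,N}=\sum_{i=1}^N\Big(\beta_zm_i-t\log m_i-\tfrac12A_z\xi_i\cdot\xi_i\Big)
-\sum_{i<j}\frac{m_im_j}{|\xi_i-\xi_j|^2}.
\]
Our second assumption depends on an energy level $L\in(0,\infty]$.

\medskip\noindent
${\bf (N_L)}$\quad $\rho(Y)\neq0$ whenever $0<\sum_{y\in Y}K(y)^{-1}<L$, and
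$F^0_{z,N}$ has no critical point whenever $z\in\cZ$ and $1\le N<2K(z)L$.
\medskip

The functions satisfying $(H)$ and $(N_\infty)$ are $C^3$ dense. Indeed $(H)$ is
generic, $\rho(Y)\ne0$ is achieved by a small change of the numbers $\Delta_gK(y)$,
and once $K_1$ is given only a discrete set of values of $\partial_\nu K(z)$ is
excluded (Lemma \ref{l:F}).

Assume $(N_L)$ and let $N<2K(z)L$. By Lemma \ref{l:F}, the critical set of
$F^1_{z,N}$ is compact, and it is empty if $N>1+\gamma(z)^2$. Fix a compact
neighborhood of this set. Let $\tilde F_{z,N}$ be a Morse function equal to
$F^1_{z,N}$ outside the neighborhood and sufficiently $C^1$ close to it inside. Any
such choice will do, and no change is made if $F^1_{z,N}$ is already Morse. We
regard $\Omega_0$ as a single critical point of index $0$.

A \emph{critical point at infinity} is a family $\omega=(Y,(c_z)_{z\in\cZ})$, where
$Y$ is admissible and $c_z$ is a critical point of $\tilde F_{z,N_z}$ for some
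$N_z\geq0$. Its energy and its index are
\[
E(\omega)=\sum_{y\in Y}\frac1{K(y)}+\sum_{z\in\cZ}\frac{N_z}{2K(z)},\qquad
\iota(\omega)=\sum_{y\in Y}(5-i(y))+\sum_{z\in\cZ}(N_z+\ind c_z).
\]
Those with $E(\omega)<L$ form a finite set $\cC_L$. It contains the empty family
$\emptyset$, for which $E=\iota=0$. Finally put
\[
e_0=\min\Big\{\frac1{\max K},\frac1{2\max K_1}\Big\},\qquad
\kappa=\frac{\max K}{\min K},
\]
\[
T(\emptyset)=e_0,\qquad T(\omega)=\min\{E(\omega)+e_0,\ \kappa E(\omega)\}
\quad\text{for }\omega\neq\emptyset .
\]
The \emph{energy} of a solution $u$ is $S_4^{-1}\int_{S^4_+}(|\n u|^2+2u^2)$, where
$S_4=32\pi^2/3$. Here is our main result.

\begin{thm}\label{t:1}
Assume $(H)$ and $(N_L)$, and suppose that $(1)$ has no solution of energy less
than $L$. Then $\cC_L$ contains disjoint pairs $(\omega,\omega')$ with
\[
\iota(\omega')=\iota(\omega)+1,\qquad E(\omega)\le E(\omega')\le T(\omega),
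\]
such that every element of $\cC_L$ at which $T<L$ belongs to one of the pairs.
\end{thm}

So every obstruction to such a pairing produces a solution. The simplest one is a
gap in the energies.

\begin{thm}\label{t:2}
Assume $(H)$ and $(N_L)$, and let $0\le c<L-e_0$. If no element of $\cC_L$ has its
energy in $(c,c+e_0]$ and $\sum_{E(\omega)\le c}(-1)^{\iota(\omega)}\ne0$, then $(1)$
has a solution of energy less than $L$.
\end{thm}

The setting of \cite{CE} is $\cZ=\emptyset$, with a unique absolute maximum point
$y_0$ of $K$. Theorem 1.1 of that paper gives a solution if
$y_0\notin\mathcal F^+$. This is the case $c=0$, with $L$ slightly above
$1/K(y_0)$. Existence in \cite[Theorem 1.2]{CE} is the case $c=1/K(y_{i_1})$, with
$L$ slightly above $c+1/K(y_0)$, where $\cC_L$ has three elements. Existence in
\cite[Theorem 1.5]{CE} is the case $c=0$, $L=1/\max K$, and needs only
$\max K<2\max K_1$. The assumptions (1.3), $(H_2)$ and $(H_8)$ of \cite{CE} are not
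needed for these conclusions. We do not estimate the Morse index of the solution,
and we do not address Theorems 1.3, 1.4 and 1.6 of \cite{CE}, whose hypotheses
depend on a pseudogradient flow.

For the next result, define
\[
P_0=\sum_{Y\text{ admissible}}(-1)^{\sum_{y\in Y}(5-i(y))},\qquad
P(z)=\sum_{N\ge0}\ \sum_{\n\tilde F_{z,N}(c)=0}(-1)^{N+\ind c}.
\]
Up to sign, the inner sum is the degree of $\n F^1_{z,N}$. Hence $P(z)$ depends
only on $A_z$ and $\beta_z$.

\begin{thm}\label{t:3}
Assume $(H)$ and $(N_\infty)$. If $P_0\prod_{z\in\cZ}P(z)\ne0$, then $(1)$ has a
solution. When $\gamma(z)<8/3$, the condition on $z$ in $(N_\infty)$ says only that
$4\beta_z^2$ is not an eigenvalue of $A_z$, and
\[
P(z)=1-(-1)^{k(z)}+\chi(z).
\]
\end{thm}

For $\cZ=\emptyset$ this is the criterion of \cite{BEO}. The term $\chi(z)$ comes
from clusters, and it can decide the outcome. For instance, let $\cZ=\{z\}$,
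$k(z)=2$ and $\ell_1<4\beta_z^2<\min\{\ell_2,\frac83\ell_1\}$. The simple blow ups
contribute zero in total, yet $P(z)=1$, and a solution exists as soon as $P_0\ne0$.

Under pinching we get a criterion which is explicit for all values of $\gamma(z)$.

\begin{thm}\label{t:4}
Assume $(H)$ and $\kappa^2<3/2$. Assume also that $\rho(\{y\})\neq0$ at each
critical point $y$ of $K$, and that $4\beta_z^2$ is not an eigenvalue of $A_z$ for
any $z\in\cZ$. Then $(1)$ has a solution unless both
\[
\sum_{z\in\cZ}(-1)^{k(z)}=1\qquad\text{and}\qquad
\sum_{y\in\mathcal F^+}(-1)^{i(y)}+\frac{\#\cZ-1}2=\sum_{z\in\cZ}\chi(z).
\]
\end{thm}

In the higher dimensional counterpart of the second identity \cite{AB1}, the points
of $\cZ$ are required to be local maxima of $K_1$ and the right hand side is zero.
Our last result describes the clusters themselves.

\begin{thm}\label{t:5}
Assume $(H)$ and $(N_\infty)$. Let $u_\tau$ solve $(1_\tau)$, with $\tau\to0$ and
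$u_\tau\rightharpoonup0$ in $H^1$ along a sequence. If $N\geq1$ bubbles concentrate
at a boundary point $z$, then $z\in\cZ$ and $N\le1+\gamma(z)^2$. Moreover $N\ge2$
requires $\gamma(z)>1$, and $N\ge3$ requires $\gamma(z)>8/3$. Conversely, if
$z\in\cZ$, $\gamma(z)>1$ and $\ell_1$ is simple, then there are such solutions with
exactly two bubbles, both at $z$.
\end{thm}

The inequality $\gamma(z)>1$ means that $(\partial_\nu K(z))^2/(12K(z))$ exceeds the
least positive eigenvalue of $D^2K_1(z)$. In higher dimensions there is no such
threshold, and clusters can be arbitrarily large \cite{AB2}.

Section 2 fixes the variational setting and lists the results that we quote.
Section 3 contains the proofs.

\section{Some Known Facts}

We use subcritical approximation and a finite dimensional reduction, as in
\cite{BLR,Li2,MM1,AB2}. For small $\tau>0$, the solutions of $(1_\tau)$ are the
nonzero critical points of
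\[
I_\tau(u)=\frac4{S_4}\int_{S^4_+}\Big(\frac12|\n u|^2+u^2
-\frac{K u_+^{4-\tau}}{4-\tau}\Big),\qquad u\in H^1(S^4_+).
\]
This functional satisfies the Palais--Smale condition and has no negative critical
value. It is $C^3$, with derivatives bounded on bounded sets uniformly in $\tau$.
The origin is a nondegenerate local minimum, and the other critical points stay
away from it uniformly in $\tau$. We write $f^c=\{f\le c\}$ for sublevel sets, and
homology has coefficients in $\mathbb Z_2$.

Extend all functions evenly to $S^4$ and project stereographically from a point of
the equator, called the pole. With $\phi=2/(1+|x|^2)$ and $K_\tau=K\phi^\tau$, the
map $u\mapsto\phi u$ turns $I_\tau$ into the restriction of
\[
I_\tau(u)=\frac2{S_4}\int_{\R^4}\Big(\frac12|\n u|^2
-\frac{K_\tau u_+^{4-\tau}}{4-\tau}\Big)
\]
to the space $\mathcal H$ of functions in $D^{1,2}(\R^4)$ which are even in $x_4$.
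From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Dirichlet norm and
product on $\R^4$. The function $K$ is Lipschitz on $\R^4$ and has bounded
derivatives up to order three on $\{x_4\ge0\}$. On $\{x_4=0\}$, derivatives are
taken from above.

Let $p=\{(a_i,\mu_i)\}_{i\le n}\subset\R^4\times(0,\infty)$ be a finite family which
is invariant under reflection in $\{x_4=0\}$. We denote the induced involution of
the indices by $i\mapsto\bar i$. The index $i$ is a \emph{boundary} index if
$\bar i=i$, and an \emph{interior} index otherwise. Put
\[
\delta_i=\frac{2\sqrt2\,\mu_i}{\mu_i^2+|x-a_i|^2},\qquad
Z_{i,0}=\mu_i\partial_{\mu_i}\delta_i,\qquad
Z_{i,l}=\mu_i\partial_{a_i^l}\delta_i\quad(1\le l\le4),
\]
\[
D_{ij}=\mu_i^2+\mu_j^2+|a_i-a_j|^2,\qquad \e_{ij}=\frac{\mu_i\mu_j}{D_{ij}},\qquad
\e_i=\sum_{j\ne i}\e_{ij}.
\]
Then $-\Delta\delta_i=\delta_i^3$, $\int\delta_i^4=S_4$ and $|Z_{i,l}|\le\delta_i$.
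Define $\alpha_i>0$ by $K_\tau(a_i)\alpha_i^{2-\tau}\delta_i(a_i)^{-\tau}=1$, and set
\[
W_p=\sum_i\alpha_i\delta_i,\qquad
V_p=\mathcal H\cap\big(\operatorname{span}\{\delta_i\}\oplus
\{\delta_i,Z_{i,l}\}^\perp\big).
\]
A sequence of pairs $(\tau,p)$ with $n$ fixed is \emph{concentrating} if $\tau$,
$\mu_i$ and $\e_{ij}$ tend to zero while $|a_i|$ and $\tau|\log\mu_i|$ stay bounded.
In that case the $\alpha_i$ are bounded and
\begin{equation}\label{e:en}
\alpha_i^2K(a_i)\mu_i^\tau\to1,\qquad
I_\tau(W_p)=\tfrac12\sum_i\alpha_i^2+o(1).
\end{equation}

The first fact is Struwe's decomposition \cite{S}. For subcritical sequences see
\cite[Section 3]{MM1} and, on half spheres, \cite[Section 2]{AB3}.

\begin{pro}\label{p:S}
Let $u_\tau\rightharpoonup0$ be solutions of $(1_\tau)$, with $\tau\to0$. A
subsequence concentrates at finitely many points. If the pole is not one of them,
then $\|u_\tau-W_p\|\to0$ for some concentrating sequence with $n\ge1$.
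\end{pro}

The second fact combines the parametrization of \cite[Proposition 7]{BC} with the
coercivity estimate of \cite[Proposition 3.1]{B}. We use it for even functions,
whose parameters are symmetric by uniqueness.

\begin{pro}\label{p:BC}
Fix $n$ and bounds for $|a_i|$ and $\tau|\log\mu_i|$. There are $r_0,c>0$ such that,
in the region where $\tau,\mu_i,\e_{ij}<r_0$, the map $(p,w)\mapsto W_p+w$, with
$w\in V_p$ and $\|w\|<r_0$, is a $C^2$ diffeomorphism onto an open subset of
$\mathcal H$, and
\[
\|v\|^2-3\sum_i\int\delta_i^2v^2\ge c\|v\|^2\qquad
\text{for } v\in\{\delta_i,Z_{i,l}\}^\perp .
\]
In Proposition \ref{p:S} one can choose $p$ so that $u_\tau\in V_p$.
\end{pro}

We also use the interaction estimates of \cite{B}. For $i\ne j$ and small $\e_{ij}$,
with $\partial$ standing for $\mu_i\partial_{\mu_i}$ or $\mu_i\partial_{a_i^l}$,
\begin{equation}\label{e:int}
\|\delta_i^2\delta_j\|_{L^{4/3}}\le C\e_{ij},\qquad
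\int\delta_i^2\delta_j^2+\big|\partial\langle\delta_i,\delta_j\rangle
-3S_4\,\partial\e_{ij}\big|\le C\e_{ij}^2|\log\e_{ij}|.
\end{equation}
By conformal invariance these integrals depend only on $\e_{ij}$, so
\eqref{e:int} can be checked on two concentric bubbles.

Next, if $K$ is constant and $\tau>0$ is small, the only solution of $(1_\tau)$ is
the constant one. This follows by reflection from the uniqueness theorem on $S^4$
\cite{GS,BV}.

The last fact is Barannikov's normal form \cite{Ba} of a filtered complex, applied
to the cell decomposition given by Morse theory \cite{Ch}.

\begin{pro}\label{p:Bar}
Let $f$ be a $C^2$ functional on a Hilbert space which satisfies the Palais--Smale
condition. Let $a<b$ be regular values between which all critical points are
nondegenerate and of finite index. Then some of these points can be arranged in
disjoint pairs $(x,x')$, with $\ind x'=\ind x+1$ and $f(x)\le f(x')$, so that the
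map
\[
H_*(f^{f(x)},f^a)\to H_*(f^c,f^a)
\]
is nonzero when $(x,x')$ is a pair and $f(x)\le c<f(x')$, and also when $x$ is
unpaired and $f(x)\le c\le b$.
\end{pro}

\section{Proof of Theorems}

We begin with the functions $F^t_{z,N}$. We then derive them from $I_\tau$, describe
the blow up, and study the sublevel sets. The theorems are proved at the end.

\begin{lem}\label{l:F}
Let $z\in\cZ$ and $t\geq0$.
\begin{enumerate}
\item[(i)] If $F^t_{z,N}$ has a critical point, then $N\le1+\gamma(z)^2$. If also
$N\ge3$, then $\gamma(z)\ge8/3$, with strict inequality when $t>0$.
\item[(ii)] $F^0_{z,1}$ has no critical point. $F^1_{z,1}$ has exactly one, which is
nondegenerate of index $k(z)$.
\item[(iii)] $F^0_{z,2}$ has a critical point if and only if $4\beta_z^2$ is an
eigenvalue of $A_z$. If it is not, then $\n F^1_{z,2}$ has degree $\chi(z)$.
Moreover $F^1_{z,2}$ has a critical point if and only if $\gamma(z)>1$, and in that
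case it has a nondegenerate one if $\ell_1$ is simple.
\item[(iv)] If $F^0_{z,N'}$ has no critical point for $1\le N'\le N$, then the
critical set of $F^1_{z,N}$ is compact.
\item[(v)] For fixed $A_z$, a bounded interval contains only finitely many values of
$\beta_z$ for which some $F^0_{z,N}$, $N\geq1$, has a critical point.
\end{enumerate}
\end{lem}

\begin{proof}
Drop the subscript $z$ and put $r_{ij}=|\xi_i-\xi_j|^2$. The critical point
equations are
\begin{equation}\label{e:sys}
\beta m_i-t=\sum_{j\ne i}\frac{m_im_j}{r_{ij}},\qquad
A\xi_i=2\sum_{j\ne i}\frac{m_im_j}{r_{ij}^2}(\xi_i-\xi_j).
\end{equation}
Statement (ii) is immediate.

(i) Let $N\ge2$. Summing the second equation gives $\sum\xi_i=0$. If $Ae=\ell e$,
the same equation gives
\[
\ell\sum_i(\xi_i\cdot e)^2=2\sum_{i<j}\frac{m_im_j}{r_{ij}^2}((\xi_i-\xi_j)\cdot e)^2\ge0 .
\]
So all $\xi_i$ lie in the positive subspace of $A$, and $k\ge1$. The first equation
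gives
\begin{equation}\label{e:sub}
\sum_{j\ne i}\frac{m_j}{r_{ij}}\le\beta\qquad\text{for every } i.
\end{equation}
Consequently
\begin{equation}\label{e:bd}
r_{ij}\ge\frac{m_i}\beta,\qquad
\ell_1|\xi_i|\le2m_i\sum_{j\ne i}\frac{m_j}{r_{ij}^{3/2}}\le2\beta^{3/2}m_i^{1/2}.
\end{equation}
Choose $i$ with $|\xi_i|$ least. Then $r_{ij}\le4|\xi_j|^2\le\gamma^2m_j/\beta$, and
\eqref{e:sub} yields $N-1\le\gamma^2$.

Now let $N\ge3$ and take three distinct indices $i,j,h$. In \eqref{e:sub} for $i$,
keep only the terms $j,h$ and multiply by $r_{jh}$. Add the two analogous
inequalities. The coefficient of $m_j$ is $r_{jh}/r_{ij}+r_{ij}/r_{jh}\ge2$, and
likewise for $m_i$ and $m_h$. So
$2(m_i+m_j+m_h)\le\beta(r_{ij}+r_{jh}+r_{ih})$. Summing over all triples and using
\eqref{e:sys}, we get
\[
(N-1)\sum m_i\le\beta\sum_{i<j}r_{ij}=\beta N\sum|\xi_i|^2
\le\frac{\beta N}{\ell_1}\sum A\xi_i\cdot\xi_i
=\frac{\beta N}{\ell_1}\Big(\beta\sum m_i-Nt\Big).
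\]
Thus $\gamma\ge4(N-1)/N\ge8/3$, and the first inequality is strict if $t>0$.

(iii) For $N=2$, system \eqref{e:sys} says that $m_1=m_2=m$, that $\xi_1=-\xi_2$ is
an eigenvector of $A$ for an eigenvalue $\ell>0$, and that
\[
r_{12}=2m/\sqrt\ell,\qquad(\beta-\sqrt\ell/2)\,m=t .
\]
This proves the two existence statements. With $\xi_{1,2}=b\pm w$ we have
\[
F^1_{z,2}=\beta(m_1+m_2)-\log(m_1m_2)-Ab\cdot b-Aw\cdot w-\frac{m_1m_2}{4|w|^2}.
\]
Consider the critical point in $\Omega_2$ given by a simple eigenvalue
$\ell_l<4\beta^2$. The variable $b$ contributes $k$ to the index, the direction of
$w$ contributes $k-l$, and $|w|$ contributes $1$. Maximizing in $|w|$ leaves
$\beta(m_1+m_2)-\log(m_1m_2)-\sqrt{\ell_lm_1m_2}$, whose Hessian is positive
definite. So the point is nondegenerate, of index $2k-l+1$. If all eigenvalues are
simple, the degree is therefore $\sum_{\ell_l<4\beta^2}(-1)^{l-1}=\chi$. The general
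case follows by a small perturbation of $A$.

(iv) We may assume $N\geq2$. Critical points satisfy $m_i\ge1/\beta$ and
\eqref{e:bd}, so it is enough to bound $s=\max m_i$. Suppose that $s\to\infty$. The
points $(m_i/s,\xi_i/\sqrt s)$ solve \eqref{e:sys} with $t=1/s$, and by \eqref{e:bd}
a subsequence converges. Keep the indices for which $m_i/s$ has a positive limit. If
$i$ is kept, then $r_{ij}/s$ is bounded below for all $j$, so the discarded indices
drop out of its equations in the limit. We obtain a critical point of some
$F^0_{z,N'}$, a contradiction.

(v) Write $F^0_{z,N}=(\beta-R)\sum m_i$, where $R$ is a rational function
independent of $\beta$. The function $F^0_{z,N}$ is multiplied by $s$ under
$(m,\xi)\mapsto(sm,\sqrt s\,\xi)$, so it vanishes at its critical points. At such a
point $R=\beta$ and $\n R=0$. The critical values of $R$ form a semialgebraic null
set, hence a finite set. By (i), only finitely many $N$ are involved.
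\end{proof}

We turn to the reduction. Put $\sigma_i=\mu_i$ for a boundary index and
$\sigma_i=\mu_i^2$ for an interior one. Define
\begin{gather*}
\Theta=\tau+\sum_i(\sigma_i+\e_i)+\sum_{i\text{ interior}}\mu_i|\n K(a_i)|,\\
R_i=\Theta^{7/4}+\mu_i(\tau+\sigma_i)+\sum_{j\ne i}(\tau+\mu_i+\mu_j)^{3/4}\e_{ij},\\
(n_i,B_i)=\Big(1,\,-\frac{\partial_4K(a_i)}{2K(a_i)}\mu_i\Big)\ \text{ if }\bar i=i,
\qquad
(n_i,B_i)=\Big(2,\,-\frac{\Delta K(a_i)}{2K(a_i)}\mu_i^2\Big)\ \text{ if }\bar i\ne i .
\end{gather*}

\begin{pro}\label{p:red}
For small fixed $r>0$, the following holds eventually along a concentrating
sequence. The restriction of $I_\tau$ to $\{u\in V_p:\|u-W_p\|\le2r\}$ has exactly
one critical point $u_p$, and its gradient at $u$ has norm at least $c\|u-u_p\|$. The
point $u_p$ is nondegenerate, its index is the number of $a_i$ in $\{x_4\ge0\}$, and
$\|u_p-W_p\|\le C\Theta$. The function $\Phi_\tau(p)=I_\tau(u_p)$ is $C^2$, and
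\begin{align}
\frac2{n_i\alpha_i^2}\,\mu_i\partial_{\mu_i}\Phi_\tau
&=-\tau+B_i-12\sum_{j\ne i}\frac{\alpha_j}{\alpha_i}\,\mu_i\partial_{\mu_i}\e_{ij}
+O(R_i),\label{e:mu}\\
\frac2{n_i\alpha_i^2}\,\mu_i\n_{a_i}\Phi_\tau
&=-\mu_i\frac{\n K(a_i)}{K(a_i)}
-12\sum_{j\ne i}\frac{\alpha_j}{\alpha_i}\,\mu_i\n_{a_i}\e_{ij}+O(R_i).\label{e:a}
\end{align}
For a boundary index, the gradients in \eqref{e:a} are tangential. On the left the
bubble $\bar i$ moves together with $i$. On the right $(a_j,\mu_j)$ is held fixed,
even for $j=\bar i$.
\end{pro}

\begin{proof}
Write $W=W_p$ and $s_i=|x-a_i|/\mu_i$, and put
\[
q_i=K_\tau\alpha_i^{2-\tau}\delta_i^{-\tau}
=\frac{K(x)}{K(a_i)}\Big(\frac{\phi(x)}{\phi(a_i)}(1+s_i^2)\Big)^\tau .
\]
The expression in parentheses lies between $c$ and $C\mu_i^{-2}$, so $q_i$ is
bounded. Since $K$ and $\log\phi$ are Lipschitz,
\begin{gather}
|q_i-1|\le C\min\{1,(\tau+\mu_i)s_i\},\label{e:q1}\\
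q_i-1=\tau\log(1+s_i^2)+\frac{K(x)-K(a_i)}{K(a_i)}
+O\big(\tau(\tau+\mu_i)(1+s_i^2)\big).\label{e:q2}
\end{gather}

\emph{Step 1: one bubble.} For a boundary index, $K(x)-K(a_i)$ is the sum of its
tangential linear part, of $\partial_4K(a_i)|x_4|$, and of $O(|x-a_i|^2)$. For an
interior index, let $d_i$ be the distance from $a_i$ to $\{x_4=0\}$, so that
$\e_{i\bar i}\sim\mu_i^2/(4d_i^2)$. Taylor's formulas of orders one and two at $a_i$
then hold on $\R^4$ with an extra error $O(g_i)$, where
$g_i=|x-a_i|\,\mathbf 1_{\{|x-a_i|>d_i\}}$. This error satisfies
\[
\|g_i\delta_i^3\|_{L^{4/3}}\le C\mu_i^3/d_i^2\le C\Theta,\qquad
\int g_i\delta_i^4\le C\mu_i^4/d_i^3\le C\Theta^2 .
\]
In both cases \eqref{e:q2} gives
\begin{equation}\label{e:q3}
\|(q_i-1)\delta_i^3\|_{L^{4/3}}\le C\Theta .
\end{equation}
Direct integration gives
\begin{gather*}
\int\log(1+s_i^2)\,\delta_i^3Z_{i,0}=\frac{S_4}4,\qquad
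\int|x_4-a_i^4|\,\delta_i^3Z_{i,0}=\frac{S_4\mu_i}8,\\
\int|x-a_i|^2\delta_i^3Z_{i,0}=S_4\mu_i^2,\qquad
\int(x_l-a_i^l)\,\delta_i^3Z_{i,l}=\frac{S_4\mu_i}4 .
\end{gather*}
The other explicit terms of the expansion vanish by symmetry. Hence, with $l\le3$
for a boundary index,
\begin{equation}\label{e:self}
\frac4{S_4}\int(1-q_i)\delta_i^3Z_{i,l}=O(R_i)+
\begin{cases}-\tau+B_i,&l=0,\\-\mu_i\partial_lK(a_i)/K(a_i),&l\ge1.\end{cases}
\end{equation}

\emph{Step 2: interactions.} Let
$\mathcal N=K_\tau\big(W^{3-\tau}-\sum(\alpha_j\delta_j)^{3-\tau}\big)$. Then
\begin{equation}\label{e:grad}
\frac{S_4}2I_\tau'(W)v=\int\Big(\sum_j\alpha_j(1-q_j)\delta_j^3-\mathcal N\Big)v .
\end{equation}
At each point, expand around the largest of the $\alpha_j\delta_j$ and use
$K_\tau\delta_j^{-\tau}\le C$. This gives
\begin{gather}
|\mathcal N|+|K_\tau W^{2-\tau}-q_i\delta_i^2|\,\delta_i
\le C\sum_{j\ne h}\delta_j^2\delta_h,\label{e:N1}\\
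\Big|\mathcal N-(3-\tau)q_i\delta_i^2\sum_{j\ne i}\alpha_j\delta_j\Big|\,\delta_i
\le C\sum_{j\ne h}\delta_j^2\delta_h^2 .\label{e:N2}
\end{gather}
From \eqref{e:int}, \eqref{e:q3}, \eqref{e:N1} and
$-\Delta Z_{i,l}=3\delta_i^2Z_{i,l}$ we obtain
\begin{equation}\label{e:small}
\|I_\tau'(W)\|+\|I_\tau''(W)Z_{i,l}\|\le C\Theta .
\end{equation}
By \eqref{e:q1} and H\"older's inequality, for $j\ne h$,
\[
\int|q_j-1|\delta_j^3\delta_h\le\|(q_j-1)\delta_j\|_{L^4}\|\delta_j^2\delta_h\|_{L^{4/3}}
\le C(\tau+\mu_j)^{3/4}\e_{jh}.
\]
Take $v=Z_{i,l}$ in \eqref{e:grad}. The last bound, \eqref{e:N2} and \eqref{e:int}
give
\begin{equation}\label{e:main}
\frac{S_4}2I_\tau'(W)Z_{i,l}=\alpha_i\int(1-q_i)\delta_i^3Z_{i,l}
-\sum_{j\ne i}\alpha_j\langle Z_{i,l},\delta_j\rangle+O(R_i).
\end{equation}

\emph{Step 3: the correction.} We have
$\|K_\tau W^{2-\tau}-\sum\delta_j^2\|_{L^2}\to0$. So $\frac{S_4}2I_\tau''(W)$ differs
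by $o(1)$ from the quadratic form of Proposition \ref{p:BC}. That form pairs
$\delta_i$ with any $w$ to $-2\langle\delta_i,w\rangle+o(\|w\|)$, and it is coercive
on $\{\delta_i,Z_{i,l}\}^\perp$. Hence the Hessian of $I_\tau|_{V_p}$ at $W$ is
uniformly invertible and has the stated index. The assertions on $u_p$, and its
$C^2$ dependence on $p$, now follow from \eqref{e:small} and the implicit function
theorem.

Write $u_p=\sum\hat\alpha_j\delta_j+v$ with $v\in\{\delta_j,Z_{j,l}\}^\perp$, so that
$|\hat\alpha_j-\alpha_j|+\|v\|\le C\Theta$. Let $\partial$ be the derivative in
\eqref{e:mu} or \eqref{e:a} which corresponds to $Z_{i,l}$. Differentiating the
orthogonality relations shows that $\partial v$ lies within $O(\|v\|)$ of $V_p$.
Since $I_\tau'(u_p)$ vanishes on $V_p$ and has norm $O(\Theta)$,
\[
\partial\Phi_\tau=n_i\alpha_iI_\tau'(u_p)Z_{i,l}+O(\Theta^2)
=n_i\alpha_iI_\tau'(W)Z_{i,l}+O(\Theta^2).
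\]
The second equality uses \eqref{e:small}. Inserting \eqref{e:main}, \eqref{e:self}
and \eqref{e:int} finishes the proof.
\end{proof}

A \emph{type} is a pair $(Y,(N_z)_{z\in\cZ})$, where $Y$ is a set of critical points
of $K$ and $N_z\ge0$. Its energy $E$ is defined as in Section 1. Consider families
$p$ with $N_z$ boundary bubbles near each $z$ and one interior bubble near each
$y\in Y$, together with its mirror image. Given $\theta>0$, we describe them by the
coordinates
\begin{equation}\label{e:coord}
\begin{aligned}
m_i&=2\sqrt3\,\phi(z)\,\mu_i/\theta,&\qquad \xi_i&=\phi(z)(a_i-z)/\sqrt\theta
&\qquad&\text{near } z,\\
m_y&=\phi(y)\,\mu_i/\sqrt\theta,& \xi_y&=\phi(y)(a_i-y)/\sqrt\theta&&\text{near } y .
\end{aligned}
\end{equation}
They range over the connected manifold
$X=((0,\infty)\times\R^4)^Y\times\prod_z\Omega_{N_z}$. On $X$ we define
\[
\Psi=\Psi_Y+\sum_{z\in\cZ}\frac{F^1_{z,N_z}}{2K(z)},\qquad
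\Psi_Y=\frac34M(Y)m\cdot m
-\sum_{y\in Y}\Big(\frac{\log m_y}{K(y)}+\frac{D^2_gK(y)\xi_y\cdot\xi_y}{2K(y)^2}\Big).
\]
If $Y$ is admissible, then $\Psi_Y$ is coercive in $m=(m_y)$, with positive definite
Hessian in these variables. So it has exactly one critical point, which is
nondegenerate of index $\sum_{y\in Y}(4-i(y))$.

\begin{cor}\label{c:lim}
Take $\theta=\tau$ and a pole outside $\cZ$. Then $\Phi_\tau\to E$ and
$\tau^{-1}\n\Phi_\tau\to\n\Psi$ as $\tau\to0$, uniformly on compact subsets of $X$.
\end{cor}

\begin{proof}
Here $\Theta=O(\tau)$ and $\alpha_i^2K(a_i)\to1$, so \eqref{e:en} gives the first
claim.

Let $i$ be a boundary index near $z$. Then $R_i=O(\tau^{7/4})$. The bubbles away from
$z$ contribute $O(\tau^{3/2})$ to \eqref{e:mu} and $O(\tau^{5/2})$ to \eqref{e:a}.
For $j$ near $z$ we have $12\e_{ij}/\tau\to m_im_j/|\xi_i-\xi_j|^2$, together with
first derivatives. Also $B_i/\tau\to\beta_zm_i$, and the tangential gradient of
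$\log K$ at $a_i$ is $\phi(z)\sqrt\tau\,(A_z\xi_i+o(1))$. Dividing \eqref{e:mu} by
$\tau$ and \eqref{e:a} by $\phi(z)\mu_i\sqrt\tau$, we find on the right the limits
$m_i\partial_{m_i}F^1_{z,N_z}$ and $\n_{\xi_i}F^1_{z,N_z}$.

Let $i$ be an interior index near $y$. Then $R_i=o(\tau)$, and the interaction terms
in \eqref{e:a} are $o(\tau)$. This gives the claim for $\xi_y$. We have
$\phi(a)\phi(a')|a-a'|^2=2(1-\cos d(a,a'))$ and
$\Delta K(y)=\phi(y)^2\Delta_gK(y)$. So the right side of \eqref{e:mu}, divided by
$\tau$, tends to $-1+\frac32K(y)m_y(M(Y)m)_y=K(y)\,m_y\partial_{m_y}\Psi_Y$.
\end{proof}

We now show that there is no other blow up with zero weak limit. Towers, bubbles of
very different sizes and interior bubbles approaching the boundary all have to be
excluded.

\begin{pro}\label{p:blow}
Assume $(H)$ and $(N_L)$, and fix a pole outside $\cZ$. Let
$u_\tau\rightharpoonup0$ solve $(1_\tau)$, with $\tau\to0$ and
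$I_\tau(u_\tau)\le L'<L$. Along a subsequence, $u_\tau=u_p$, where $p$ has a fixed
type with $Y$ admissible and $E\le L'$. The coordinates \eqref{e:coord} of $p$, with
$\theta=\tau$, converge to a critical point of $\Psi$.
\end{pro}

\begin{proof}
We first use any pole which is not a concentration point. The argument will show
that the boundary concentration points lie in $\cZ$, so it can then be repeated with
the given pole. By Propositions \ref{p:S}, \ref{p:BC} and \ref{p:red}, we have
$u_\tau=u_p$ for a concentrating sequence, and the left sides of \eqref{e:mu} and
\eqref{e:a} vanish. We pass to subsequences freely. Note that
\begin{equation}\label{e:de}
\mu_i\partial_{\mu_i}\e_{ij}=\e_{ij}\Big(1-\frac{2\mu_i^2}{D_{ij}}\Big),\qquad
|\mu_i\n_{a_i}\e_{ij}|\le\frac{2\mu_i\e_{ij}}{\sqrt{D_{ij}}}\le2\e_{ij},
\end{equation}
and that $R_i=\Theta^{7/4}+o(\tau+\sigma_i+\e_i)$.

\emph{Step 1: a bound for each bubble.} We claim that
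\begin{equation}\label{e:key}
\tau+\e_i\le C(\sigma_i+\Theta^{7/4})\qquad\text{for every } i.
\end{equation}
We use induction, taking the indices in order of increasing $\mu_i$. If
$D_{ij}\ge4\mu_i^2$, then $\mu_i\partial_{\mu_i}\e_{ij}\ge\e_{ij}/2$. If
$D_{ij}<4\mu_i^2$, then $\mu_j\le4\e_{ij}\mu_i=o(\mu_i)$ and $|a_i-a_j|<2\mu_i$. In
this second case $j$ is interior whenever $i$ is, because $d_i/\mu_i\to\infty$. So
$\sigma_j\le\sigma_i$, and the induction hypothesis gives
$\e_{ij}\le\e_j\le C(\sigma_i+\Theta^{7/4})$. As $|B_i|\le C\sigma_i$, equation
\eqref{e:mu} now yields \eqref{e:key}.

By \eqref{e:a}, we also have $\mu_i|\n K(a_i)|\le C(\sigma_i+\Theta^{7/4})$ for
interior $i$. Put $\theta=\max\sigma_i$. Adding these bounds gives
$\Theta\le C\theta$, so we may assume that $\tau/\theta\to t\in[0,\infty)$. Call $i$
\emph{light} if $\sigma_i/\theta\to0$, and \emph{heavy} if $\sigma_i/\theta$ has a
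positive limit. There is at least one heavy index. A light index has
$\e_i=o(\theta)$. A heavy index has $\tau\le C\mu_i$, hence $\mu_i^\tau\to1$ and
$\alpha_i^2K(a_i)\to1$.

\emph{Step 2: interior indices.} By $(H)$, $\n K$ does not vanish on the boundary.
So an interior index $j$ is of one of two kinds:
\begin{enumerate}
\item[(a)] $a_j$ tends to an interior critical point of $K$ or to its mirror image;
\item[(b)] $|\n K(a_j)|\ge c$. Then $\mu_j\le C(\mu_j^2+\theta^{7/4})$, so $j$ is
light and $\e_j\le C\theta^{7/4}$.
\end{enumerate}
Two heavy interior indices have distinct limits, since $\mu_i\mu_j\ge c\theta$ and
$\e_{ij}\le C\theta$. Let $Y$ be the set of these limits in $S^4_+$. A heavy interior
index has interaction $o(\theta)$ with each light index and $O(\theta^{3/2})$ with
each boundary index. Divide \eqref{e:mu} by $\theta$ and compute as in Corollary
\ref{c:lim}. The limits $m_y>0$ of the coordinates \eqref{e:coord} satisfy
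\[
\tfrac32K(y)\,m_y\,(M(Y)m)_y=t\qquad(y\in Y).
\]
The off-diagonal entries of $M(Y)$ are negative, so $\rho(Y)$ has an eigenvector with
positive entries. Pairing it with $M(Y)m$ shows, if $Y\neq\emptyset$, that
$\rho(Y)=0$ when $t=0$ and $\rho(Y)>0$ when $t>0$. The $\xi_y$ are bounded, because
$\mu_i|\n K(a_i)|\le C\theta$ and $y$ is nondegenerate.

\emph{Step 3: heavy boundary indices.} Let $i$ be such an index. For $j$ of kind (a)
we have $\e_{ij}=O(\theta^{3/2})$ and $\mu_i\n_{a_i}\e_{ij}=O(\theta^{5/2})$. For $j$
of kind (b), both quantities are $O(\theta^{7/4})$. Boundary indices have
$\mu_j\le\theta$ and interior ones have $\mu_j\le\sqrt\theta$. It follows that
$R_i=O(\theta^{7/4})$. For a boundary index $j\neq i$ we claim that
\begin{equation}\label{e:force}
|\mu_i\n_{a_i}\e_{ij}|\le C\big(\mu_j\sqrt\theta+\theta^{7/4}\big).
\end{equation}
If $\mu_j\le\theta^{7/4}$, this follows from \eqref{e:key} for $j$. Otherwise
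\eqref{e:key} gives $\e_{ij}\le C\mu_j$, that is $D_{ij}\ge c\mu_i$, and we use
\eqref{e:de}.

Now \eqref{e:a} gives $|\n K_1(a_i)|\le C\sqrt\theta$, so $a_i$ tends to a critical
point $z$ of $K_1$. For any other heavy boundary index $j$, the bound
$\e_{ij}\le C\theta$ gives $|a_i-a_j|\ge c\sqrt\theta$. In particular
$\mu_i\partial_{\mu_i}\e_{ij}>0$. Thus \eqref{e:mu} gives $B_i\ge-o(\theta)$, that is
$\partial_\nu K(z)\ge0$. By $(H)$, $z\in\cZ$ and $|a_i-z|\le C\sqrt\theta$.

Let $N_z$ be the number of heavy indices at $z$. By the preceding bounds, their
coordinates \eqref{e:coord} converge in $\Omega_{N_z}$. All other indices contribute
$o(\theta)$ to \eqref{e:mu} and $o(\theta^{3/2})$ to \eqref{e:a}. For light boundary
indices the latter is \eqref{e:force}, and heavy ones at other points have
$\e_{ij}=O(\theta^2)$. Divide \eqref{e:mu} by $\theta$ and \eqref{e:a} by
$\phi(z)\mu_i\sqrt\theta$. In the limit we obtain \eqref{e:sys}, that is, a critical
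point of $F^t_{z,N_z}$.

\emph{Step 4: conclusion.} By \eqref{e:en}, the type $(Y,(N_z))$ formed by the heavy
indices has energy at most $L'<L$. It is not empty. If $t=0$, then Step 2 or Step 3
contradicts $(N_L)$. So $t>0$, the set $Y$ is admissible, and \eqref{e:key} shows
that no index is light. As $\tau$ and $\theta$ are comparable, the coordinates with
$\tau$ in place of $\theta$ also converge in $X$. By Corollary \ref{c:lim}, their
limit is a critical point of $\Psi$.
\end{proof}

The last lemma bounds how long a homology class can survive. Part (i) is a uniform
version of the contraction towards a bubble used in \cite{CE}. We replace the convex
combination by the classical convexity inequality for gradients \cite{LL}. Part (ii)
adapts the pinching argument of \cite{MM2,AB1}.

\begin{lem}\label{l:top}
Let $\eta>0$. For small $\tau$ and all $c\geq0$, the map
$H_*(I_\tau^c,I_\tau^{-1})\to H_*(I_\tau^{c'},I_\tau^{-1})$ is zero in each of the
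following cases:
\[
\text{(i)}\ \ c'\ge c+e_0+\eta;\qquad
\text{(ii)}\ \ c\ge\frac1{2\max K}+\eta\ \text{ and }\ c'\ge(\kappa+\eta)c .
\]
Here $I_\tau^{-1}$ is the sublevel set at height $-1$.
\end{lem}

\begin{proof}
We work on $S^4_+$.

(i) For $u,v\ge0$ we have $|\n\sqrt{u^2+v^2}|^2\le|\n u|^2+|\n v|^2$ and
$(u^2+v^2)^{(4-\tau)/2}\ge u^{4-\tau}+v^{4-\tau}$. Hence
\begin{equation}\label{e:add}
I_\tau\big(\sqrt{u^2+v^2}\big)\le I_\tau(u)+I_\tau(v).
\end{equation}
The map $(u,v)\mapsto\sqrt{u^2+v^2}$ is continuous in $H^1$ by dominated convergence,
since $\n u=\n v=0$ almost everywhere on $\{u=v=0\}$.

Let $f$ be a fixed, sufficiently concentrated bubble at a maximum point of $K$ or of
$K_1$, whichever realizes $e_0$. Then $e=\max_{s\ge0}I_\tau(sf)\le e_0+\eta$ for
small $\tau$. Choose $s_1$ with $I_\tau(s_1f)\le-1-c$. First deform $u$ linearly to
$u_+$, which does not increase $I_\tau$. Then follow $(u_+^2+s^2f^2)^{1/2}$ for
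$0\le s\le s_1$. By \eqref{e:add}, this is a homotopy of maps
$(I_\tau^c,I_\tau^{-1-e})\to(I_\tau^{c+e},I_\tau^{-1})$, from the inclusion to a map
with values in $I_\tau^{-1}$. There is no negative critical value, so
$I_\tau^{-1-e}$ is a deformation retract of $I_\tau^{-1}$. This proves (i).

(ii) Let $J_\tau\le I_\tau$ be the functional with the constant $\max K$ in place of
$K$. Its only critical points are $0$ and a constant, whose level tends to
$1/(2\max K)$. So $H_*(J_\tau^c,J_\tau^{-1})$ does not change when $c$ increases, and
by (i) for $J_\tau$ it is zero.

Put $s_0=\kappa^{1/(2-\tau)}$. Then $I_\tau(s_0u)\le s_0^2J_\tau(u)$, and
$I_\tau(su)\le s^2I_\tau(u)$ for $s\ge1$. By the second inequality, the inclusion
$(I_\tau^c,I_\tau^{-1})\subset(I_\tau^{s_0^2c},I_\tau^{-1})$ is homotopic to
$u\mapsto s_0u$. By the first, this map factors through $(J_\tau^c,J_\tau^{-1})$.
Since $s_0^2\to\kappa$, the claim follows.
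\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:1}]
Consider the finitely many types with $Y$ admissible, $N_z\le1+\gamma(z)^2$ and
$0<E<L$. Fix $L'\in(0,L)$ larger than their energies and larger than each value of
$T$ on $\cC_L$ which is less than $L$. We first perturb $I_\tau$ into a functional
whose critical points below $L'$ correspond to $\cC_L$.

For each of these types, let $\tilde\Psi$ be obtained from $\Psi$ by replacing
$F^1_{z,N_z}$ with $\tilde F_{z,N_z}$. Let $Q\subset X$ be the product of the compact
neighborhoods fixed in Section 1 and of a compact neighborhood of the critical point
of $\Psi_Y$. Take $\zeta\in C_c^\infty(X)$ equal to $1$ near $Q$. Since $X$ is
connected, Corollary \ref{c:lim} gives constants $c_\tau\to E$ such that
$\Psi_\tau=(\Phi_\tau-c_\tau)/\tau$ tends to $\Psi$ in $C^1_{\rm loc}$. Put
$\psi_\tau=\zeta\,(\tilde\Psi-\Psi_\tau)$.

The function $\Psi_\tau+\psi_\tau$ equals $\tilde\Psi$ near $Q$. On
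$\operatorname{supp}\zeta\setminus Q$, the gradient of $\Psi$ is bounded away from
zero. So $\Psi_\tau+\psi_\tau$ has no critical point there, if $\tau$ is small and
each $\tilde F_{z,N}$ is close enough to $F^1_{z,N}$. This is the closeness required
in Section 1, and it does not depend on $\tau$.

Let $\zeta_0$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1,\infty)$. On the
tube
\[
\{u\in V_p:\ p\in\operatorname{supp}\zeta,\ \|u-u_p\|\le r\}
\]
we set
\[
\tilde I(u)=I_\tau(u)+\tau\,\psi_\tau(p)\,\zeta_0\big(\|u-u_p\|^2/r^2\big),
\]
and we set $\tilde I=I_\tau$ outside the tubes. Different types give different limits
of the measures $|\n W_p|^2dx$. So for small fixed $r$ and small $\tau$ the tubes are
disjoint. Both functionals are positive on them. By Proposition \ref{p:BC},
$\tilde I$ is $C^2$. Moreover $|\tilde I-I_\tau|\le C\tau$, and the two functionals
have the same sublevel set at height $-1$.

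In a tube, the gradient of $\tilde I$ along $V_p$ has norm at least $c\|u-u_p\|/2$.
Indeed, the perturbation changes this gradient by $O(\tau)$, and only where
$\|u-u_p\|\ge r/2$. Since $\operatorname{supp}\zeta$ is compact, it follows that
$\tilde I$ satisfies the Palais--Smale condition. It also follows that the critical
points of $\tilde I$ in the tube are the $u_p$ with $p$ critical for
$\Phi_\tau+\tau\psi_\tau$, that is, for $\tilde\Psi$. They are nondegenerate. Their
index is the sum of the index along $V_p$ and the index of $\tilde\Psi$, namely
\[
\Big(\#Y+\sum_zN_z\Big)+\sum_{y\in Y}(4-i(y))+\sum_z\ind c_z=\iota(\omega).
\]
Their levels tend to $E(\omega)$.

For small $\tau$, the origin is the only critical point in $\tilde I^{L'}$ outside
the tubes. Otherwise we would have solutions $u_\tau$ of $(1_\tau)$ outside the tubes,
with $\tau\to0$ and $I_\tau(u_\tau)\le L'$. They are bounded in $H^1$. A nonzero weak
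limit would solve $(1)$ with energy at most $L'$, which is excluded. So
$u_\tau\rightharpoonup0$. Proposition \ref{p:blow} and Lemma \ref{l:F}(i) then place
a subsequence in a tube, a contradiction.

Thus the critical points of $\tilde I$ between the levels $-1$ and $L'$ are points
$x_\omega$, $\omega\in\cC_L$, with $x_\emptyset=0$. They have index $\iota(\omega)$
and level $E(\omega)+o(1)$. Pair them by Proposition \ref{p:Bar}. Let $\eta>0$. By
Lemma \ref{l:top} and the bound $|\tilde I-I_\tau|\le C\tau$, for small $\tau$ the map
\[
H_*\big(\tilde I^{\tilde I(x_\omega)},\tilde I^{-1}\big)\to
H_*\big(\tilde I^{T(\omega)+\eta},\tilde I^{-1}\big)
\]
is zero for every $\omega$. Case (ii) of the lemma is available when
$\omega\ne\emptyset$, because then $E(\omega)\ge1/(2\max K)$. Therefore each pair
$(x_\omega,x_{\omega'})$ satisfies
$\tilde I(x_\omega)\le\tilde I(x_{\omega'})\le T(\omega)+\eta$, and each unpaired
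$x_\omega$ satisfies $L'<T(\omega)+\eta$.

The set $\cC_L$ is finite. So, for $\eta$ and $\tau$ small enough, each pair
satisfies $E(\omega)\le E(\omega')\le T(\omega)$, and each unpaired element satisfies
$T(\omega)\ge L'$. By the choice of $L'$, the last inequality implies
$T(\omega)\ge L$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:2}]
Suppose that there is no such solution, and apply Theorem \ref{t:1}. An element with
$E\le c$ has $T\le c+e_0<L$, so it is paired. Its partner has energy at most $c+e_0$,
hence at most $c$. The two members of a pair have indices of opposite parity. So
$\sum_{E(\omega)\le c}(-1)^{\iota(\omega)}=0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:3}]
If $(1)$ has no solution, Theorem \ref{t:1} with $L=\infty$ pairs all of
$\cC_\infty$. This set is a product and $\iota$ is additive, so
\[
0=\sum_{\omega\in\cC_\infty}(-1)^{\iota(\omega)}=P_0\prod_{z\in\cZ}P(z).
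\]
If $\gamma(z)<8/3$, Lemma \ref{l:F}(i) leaves only $N=0,1,2$. Parts (ii) and (iii) of
that lemma give the form of $(N_\infty)$ at $z$, and show that the three contributions
to $P(z)$ are $1$, $-(-1)^{k(z)}$ and $\chi(z)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:4}]
Put $e_*=1/(2\max K)$ and $L=3e_*$. Define the weight of a type as
$w=2\#Y+\sum N_z$, so that $we_*\le E\le\kappa we_*$. Only weights $w\le2$ occur
below $L$. Hence $(N_L)$ follows from the hypotheses and Lemma \ref{l:F}. Elements of
weight at most $1$ have $E\le T\le\kappa^2e_*<2e_*$. Elements of weight $2$ have
$2e_*\le E\le T\le2\kappa^2e_*<L$.

If $(1)$ has no solution, Theorem \ref{t:1} therefore pairs each of these two classes
within itself. For the first class this gives $1-\sum_z(-1)^{k(z)}=0$. An element of
the second class consists of single bubbles at two points of $\cZ$, or of a cluster
of two bubbles, or of one interior bubble. So
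\[
\sum_{\{z,z'\}\subset\cZ,\ z\ne z'}(-1)^{k(z)+k(z')}+\sum_{z\in\cZ}\chi(z)
-\sum_{y\in\mathcal F^+}(-1)^{i(y)}=0 .
\]
Squaring the first identity shows that the first sum equals $(1-\#\cZ)/2$. This gives
the second identity.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:5}]
By Proposition \ref{p:blow} with $L=\infty$, we have $z\in\cZ$ and $F^1_{z,N}$ has a
critical point. The restrictions on $N$ then follow from Lemma \ref{l:F}(i) and
(iii). For the converse, take the type which consists of two bubbles at $z$. By Lemma
\ref{l:F}(iii), $\Psi$ has a nondegenerate critical point. By Corollary \ref{c:lim}
and the stability of the degree, $\Phi_\tau$ has a critical point $p$ near it for all
small $\tau$. Then $u_p$ is a nonzero critical point of $I_\tau$, and it is the
required solution.
\end{proof}

\end{document}
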